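\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Abundance without the minimal model program]
{Abundance for numerically trivial semi-log canonical pairs
without the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Src}{Src}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

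\begin{document}

\begin{abstract}
We give a short proof of Gongyo's theorem that a numerically trivial
log canonical divisor of a projective semi-log canonical pair is torsion.
It uses neither the minimal model program nor any previously known case
of abundance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\CC$, and our terminology is that of \cite{KMM} and
\cite{KM}. We are concerned with one case of the following conjecture.

\begin{conj}[Abundance]
A nef log canonical divisor of a projective log canonical pair is semi-ample.
\end{conj}

A proof was recently announced in \cite{O1}; we make no use of it.
The numerically trivial case is older. For klt pairs it is due to Nakayama
\cite{N} and Ambro \cite{A}. Gongyo \cite{G} extended it to log canonical
pairs by means of \cite{BCHM}. Campana--Koziarz--P\u{a}un \cite{CKP} and
Kawamata \cite{Ka} derived the same extension from Simpson's theorem on
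jump loci \cite{Si}. We prove it from scratch, klt case included, in
Section \ref{sec-lc}.

\begin{thm}[{\cite[Theorem 1.2]{G}}]\label{lc}
If $(X,\Delta)$ is a projective log canonical pair with $\Delta$ a
$\QQ$-divisor and $K_X+\Delta\equiv0$, then $K_X+\Delta\sim_\QQ0$.
\end{thm}

The main theorem allows $X$ to be non-normal and reducible.

\begin{defi}\label{def-slc}
Let $X$ be a reduced equidimensional $S_2$ scheme with normal crossings in
codimension one. Let $\Delta\ge0$ be a $\QQ$-divisor, with no component in the
singular locus, such that $K_X+\Delta$ is $\QQ$-Cartier. On the normalization
$\nu\colon\coprod X_i\to X$ write $K_{X_i}+\Theta_i=\nu^*(K_X+\Delta)|_{X_i}$.
The pair $(X,\Delta)$ is \emph{semi-log canonical} if all the
$(X_i,\Theta_i)$ are log canonical.
\end{defi}

\begin{thm}[{\cite[Theorem 1.5]{G}}]\label{slc}
If $(X,\Delta)$ is a projective semi-log canonical pair with
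$K_X+\Delta\equiv0$, then $K_X+\Delta\sim_\QQ0$.
\end{thm}

The earlier proofs known to us have three ingredients:
\begin{enumerate}
\item Theorem \ref{lc};
\item a comparison of log canonical centers, which uses \cite{BCHM} to
construct first a dlt blow-up and then a Mori fiber space;
\item the finiteness of pluricanonical representations (Nakamura--Ueno
\cite{NU}, Deligne), extended to klt pairs.
\end{enumerate}
Gongyo combines them through Fujino's admissible sections \cite{F}. The more
general theorems of \cite{FG} and \cite{HX} also rest on the minimal model
program. The most direct route we know takes residues on minimal centers and
compares them by Koll\'ar's $\PP^1$-linking theorem
\cite[Theorem 10, Proposition 14]{Ko}; it is followed in \cite{O2} to bound
the index. We keep that outline in Section \ref{sec-slc}. The simplification
lies in the ingredients.

We obtain both (1) and (2) from a single statement, Proposition \ref{key}.
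For a stratum $W$ of a log resolution, with reduced boundary $S$, it turns
classes in $H^1(W,\OO_W(-S))$ into regular vector fields on a birational model
of $W$. If $S=0$, the vector fields generate an abelian variety, whose action
forces the log canonical divisor to be torsion. If $S\neq0$, they generate an
affine group. This reduces (1) to the components of $S$. When $S$ is
disconnected, it also gives a $\GG_m$-action whose orbits join the components,
and (2) follows. We replace (3) by one integral over a local field
(Section \ref{sec-rep}). The tools required are resolution of singularities,
Kawamata--Viehweg vanishing with its covering lemma, Hodge theory on
projective manifolds, and classical facts on algebraic groups and local fields.

Several ideas are borrowed. Abelian varieties of automorphisms are a classical
tool for Calabi--Yau varieties; for klt pairs see \cite{A} and \cite{X}.
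Lemma \ref{sat} is a form of Shokurov's saturation of linear systems
\cite{Sh}. Counting the degree of the boundary on an orbit, as in
Lemma \ref{ruled}, is a familiar argument (cf.\ \cite[Lemma 3.4]{HX}).
Section \ref{sec-rep} carries the volume argument of \cite{NU} over to all
local fields, using a lemma of Tits \cite{T} and $p$-adic integration as in
\cite{W} and \cite{Ba}. What we have not found elsewhere is that saturation
makes the vector fields on the strata regular, so that they can replace the
minimal model program.

\section{Preliminaries}

In this section and the next, $(X,\Delta)$ is as in Theorem \ref{lc},
with $X$ normal and irreducible.

\begin{defi}
An \emph{snc model} is a birational morphism $f\colon Y\to X$ from a smooth
projective variety such that the divisor $B_Y$ given by
$K_Y+B_Y=f^*(K_X+\Delta)$ has simple normal crossing support. Its
\emph{strata} are $Y$ and the irreducible components of the intersections of
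components of $B_Y$ of coefficient one. On a stratum $W$, adjunction gives
$K_W+B_W=(K_Y+B_Y)|_W\equiv0$. We write
\[
B_W=S_W+\{B_W\}-A_W ,
\]
where $S_W$ is the part of coefficient one and $\{B_W\}$ is the fractional
part. The restriction of $f$ to $W$ is again denoted by $f$.
\end{defi}

The divisor $A_W=A_Y|_W$ is integral and effective and has no component in
common with $S_W$. Since $\Delta\ge0$, the divisor $A_Y$ is $f$-exceptional.

\begin{lem}\label{places}
A divisor $E$ over a stratum $W$ has discrepancy $a(E,W,B_W)\ge-1$. If equality
holds, the center of $E$ is a stratum contained in $S_W$. In that case $E$
becomes a component of $S_W$ after finitely many blow-ups of $Y$ along strata
properly contained in (the strict transform of) $W$.
\end{lem}

\begin{proof}
The first two assertions are the usual computation for simple normal crossing
pairs \cite[Section 2.3]{KM}. Blowing up $Y$ along the center of $E$ gives an
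snc model and induces the blow-up of $W$ along that center. By Zariski's lemma
\cite[Lemma 2.45]{KM}, the center is a divisor after finitely many such steps.
\end{proof}

We use the Kawamata--Viehweg theorem in the form due to Reid and Fukuda.

\begin{thm}\label{van}
Let $f\colon W\to X$ be a morphism from a smooth projective variety. Let $\Gamma$
be a $\QQ$-divisor on $W$ with coefficients in $[0,1]$ and simple normal
crossing support. Let $D$ be a divisor such that $D-(K_W+\Gamma)$ is nef and
big on $W$ and on every stratum of $\lfloor\Gamma\rfloor$. Then
$R^if_*\OO_W(D)=0$ for $i>0$.
\end{thm}

\begin{proof}
For $\lfloor\Gamma\rfloor=0$ this is \cite[Theorem 1-2-3]{KMM}. Otherwise take a
component $Z$ of $\lfloor\Gamma\rfloor$ and apply induction, on the dimension
and the number of components, to
$0\to\OO_W(D-Z)\to\OO_W(D)\to\OO_Z(D)\to0$.
\end{proof}

\begin{thm}[Covering lemma, {\cite[Theorem 1-1-1]{KMM}}]\label{cover}
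Let $D$ be a $\QQ$-divisor on a smooth projective variety $W$ such that $\{D\}$
has simple normal crossing support. There is a finite Galois cover
$\pi\colon W'\to W$, with $W'$ smooth and $\pi^*D$ integral, such that
$\OO_W(K_W+\lceil D\rceil)$ is the invariant part of
$\pi_*\OO_{W'}(K_{W'}+\pi^*D)$.
\end{thm}

The following facts are classical; see \cite{MO}, \cite{Br}, \cite{Kl},
\cite[Section 6]{M} and \cite{R}.

\begin{thm}\label{groups}
Let $V$ be a projective variety.
\begin{itemize}
\item[(i)] $\Aut^0(V)$ is an algebraic group whose Lie algebra consists of the
derivations of $\OO_V$. Its action lifts to the normalization. A closed subgroup
that fixes a point is affine.
\item[(ii)] If $V$ is normal, $\Pic^0(V)$ is an abelian variety with Lie algebra
$H^1(V,\OO_V)$. It contains a power of each numerically trivial line bundle.
\item[(iii)] If $V$ is normal and $M$ is a line bundle, then
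$g\mapsto g^*M\otimes M^{-1}$ is a homomorphism $\Aut^0(V)\to\Pic^0(V)$, trivial
on connected affine subgroups. Its kernel is finite if $V$ is an abelian
variety and $M$ is big.
\item[(iv)] A connected algebraic group that is not an abelian variety contains
$\GG_a$ or $\GG_m$.
\item[(v)] If $G_1=\GG_a$ or $\GG_m$ acts faithfully on $V$, then some dense
invariant open subset is isomorphic to $G_1\times Q$, with $G_1$ acting by
translations on the first factor.
\end{itemize}
\end{thm}

\section{Log canonical case}\label{sec-lc}

We begin with a linear system which gains no sections, on any stratum $W$,
when poles along $A_W$ are allowed.

\begin{lem}\label{sat}
Every snc model $Y_0$ is dominated by an snc model $f\colon Y\to X$, isomorphic
to $Y_0$ over the generic points of the strata of $Y_0$, with the following
property. There is a line bundle $M$ on $Y$, generated by sections
$s_0,\dots,s_N$, such that for every stratum $W$ of $Y$:
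\begin{itemize}
\item[(a)] $(s_0:\dots:s_N)$ maps $W$ birationally onto its image;
\item[(b)] the $\OO_X$-module $f_*(M|_W(A_W))$ is generated by the $s_i|_W$.
\end{itemize}
\end{lem}

\begin{proof}
Write $f_0\colon Y_0\to X$. Put $U=Y_0\setminus\Supp A_{Y_0}$, and let $H$ be very
ample on $Y_0$. As $A_{Y_0}$ is exceptional, the increasing union
\[
\mathcal E:=(f_0|_U)_*\OO_U(H)=\bigcup_k f_{0*}\OO_{Y_0}(H+kA_{Y_0})
\]
lies in the coherent sheaf $\OO_X(f_{0*}H)$, so it stabilizes at some $k$.
Adding to $H$ the pull-back of a sufficiently ample divisor, we may assume
that $\mathcal E$ is generated by a basis $s_0,\dots,s_N$ of
$H^0(Y_0,H+kA_{Y_0})$. These sections have no base point on $U$ and embed $U$.
Resolve their base ideal by an snc model $Y\to Y_0$ that is an isomorphism over
$U$, and let $M$ be the moving part.

Every stratum of $Y_0$ meets $U$, and by Lemma \ref{places} every stratum of $Y$
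maps onto a stratum of $Y_0$. This gives (a). Restriction to $U$ gives an
inclusion $f_*(M(A_Y))\subset\mathcal E$ whose image contains the generators
$s_i$. This is (b) for $W=Y$. Suppose that (b) holds for $W$, and let $Z$ be a
component of $S_W$. We have
\[
M|_W+A_W-Z\equiv K_W+(S_W-Z)+\{B_W\}+M|_W .
\]
By (a) and Theorem \ref{van}, $R^1f_*(M|_W(A_W-Z))=0$. Hence
$f_*(M|_W(A_W))\to f_*(M|_Z(A_Z))$ is surjective, and (b) holds for $Z$.
\end{proof}

We call such a model \emph{saturated}. Fix one, and fix a stratum $W$ of
dimension $n\ge1$. We write $B,S,A,M$ for $B_W,S_W,A_W,M|_W$, discard the $s_i$
that vanish on $W$, and put $g_{ij}=s_i/s_j$. By (b), $f_*(M(A))=f_*M$.
In particular
\begin{equation}\label{const}
H^0(W,\OO_W(A))=\CC ,
\end{equation}
because for $h$ in this space all the $hs_i$ are regular sections of $M$.

\begin{lem}\label{lef}
Every class in $H^1(W,\OO_W(A-S))$ is represented by the cocycle
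$\{v(g_{ij})/g_{ij}\}$ for some vector field $v\in H^0(W,T_W(A-S))$ that is
tangent to each component of $B$ along which it has no pole.
\end{lem}

\begin{proof}
Let $K_W$ be the divisor of a rational $n$-form $\sigma$, and put
$D=-(K_W+B)\equiv0$. Then $K_W+\lceil D\rceil=A-S$, so $h\mapsto h\sigma$ and
$v\mapsto\iota_v\sigma$ give isomorphisms
\[
\OO_W(A-S)\simeq\Omega^n_W(\lceil D\rceil),\qquad
T_W(A-S)\simeq\Omega^{n-1}_W(\lceil D\rceil).
\]
Take $\pi\colon W'\to W$ as in Theorem \ref{cover}. Choose a flat hermitian metric
on an integral multiple $\OO_W(lD)$. It induces one on $P=\OO_{W'}(\pi^*D)$.
By Hodge theory, global holomorphic $P$-valued forms are closed, and the source
and target of
\[
c_1(\pi^*M)\cup{}\colon\ H^0(W',\Omega^{n-1}_{W'}\otimes P)
\longrightarrow H^1(W',\Omega^n_{W'}\otimes P)
\]
both have dimension $h^{n-1}(W',P^{-1})$. Represent $c_1(\pi^*M)$ by the
pull-back $\theta$ of the Fubini--Study form. It is semipositive, and by (a) it
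is positive on a dense open set. If $\eta$ is in the kernel, Stokes' theorem
gives $\int\theta\wedge\eta\wedge\bar\eta=0$, so $\eta=0$. The map is therefore
bijective.

Now take Galois invariants. The target becomes
$H^1(W,\Omega^n_W(\lceil D\rceil))$. An invariant element of the source comes
from a section $\iota_v\sigma$ of $\Omega_W^{n-1}(\lceil D\rceil)$, since
$D\le\lceil D\rceil$ and a rational form is regular if its pull-back by $\pi$
is. As $c_1(M)$ is represented, up to a constant, by $\{d\log g_{ij}\}$ and
\[
d\log g_{ij}\wedge\iota_v\sigma=\bigl(v(g_{ij})/g_{ij}\bigr)\sigma ,
\]
every class has the required form.

Let $\{x=0\}$ be a component of $B$, with coefficient $b\ne0$. Near a general
point of it, let $\epsilon$ be a flat frame of $\OO_W(lD)$, viewed as a
meromorphic function. Then $\epsilon^{-1/l}\sigma=x^{-b}\sigma_0$, with $\sigma_0$
holomorphic and nowhere zero. Closedness says that
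\[
0=d(x^{-b}\iota_v\sigma_0)
=x^{-b}\Bigl(d\iota_v\sigma_0-b\,\frac{v(x)}{x}\,\sigma_0\Bigr).
\]
So $v(x)/x$ is holomorphic if $v$ is, which is the tangency.
\end{proof}

Let $V$ be the image of $W$ in $X\times\PP^N$ and let $\bar W$ be its
normalization. By (a), the morphism $W\to\bar W$ is birational and contracts no
component of $S$. Let $\bar B,\bar S$ be the push-forwards of $B,S$, let
$\bar f\colon\bar W\to X$ be the projection, and let $\bar M$ be the pull-back of
$\OO_{\PP^N}(1)$. Let $G$ be the identity component of the group of
automorphisms of $\bar W$ that preserve $\bar B$ and fix $\bar S$ pointwise. Put
\[
\lambda\colon G\to\Pic^0(\bar W),\qquad
\lambda(g)=g^*\bar M\otimes\bar M^{-1}.
\]
Since the $g_{ij}$ are transition functions of $\bar M$, the differential
$d\lambda$ sends $v$ to the class of $\{v(g_{ij})/g_{ij}\}$.

\begin{prop}\label{key}
Suppose that $\xi\in H^1(W,\OO_W(-S))$ and $\zeta\in H^1(X,\OO_X)$ have the same
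image in $H^1(W,\OO_W)$. Let $v$ be given by Lemma \ref{lef} for the image of
$\xi$ in $H^1(W,\OO_W(A-S))$. Then $v\in\Lie G$ and $d\lambda(v)=\bar f^*\zeta$.
\end{prop}

\begin{proof}
Represent $\zeta$ by a cocycle $\{\zeta_{ab}\}$ on an affine cover $\{U_a\}$ of
$X$. Let $W_a\subset W$ be the preimage of $U_a$, and put
$W_{ai}=W_a\cap\{s_i\neq0\}$. By (b),
\[
E_a:=H^0(W_a,M(A))=H^0(W_a,M)=\textstyle\sum_i\OO_X(U_a)\,s_i .
\]
Thus the functions $s/s_i$ with $s\in E_a$ generate, as a $\CC$-algebra, the
coordinate ring $R_{ai}$ of the affine chart $V\cap(U_a\times\{s_i\ne0\})$.

The cocycles $\{v(g_{ij})/g_{ij}\}$ and $\{f^*\zeta_{ab}\}$ have the same class in
$H^1(W,\OO_W(A))$. Hence there are $h_{ai}\in H^0(W_{ai},\OO_W(A))$ with
\begin{equation}\label{cech}
v(g_{ij})/g_{ij}=f^*\zeta_{ab}+h_{ai}-h_{bj}.
\end{equation}
For $s\in E_a$ consider the section
\[
\nabla s=\bigl(v(s/s_i)+h_{ai}\,s/s_i\bigr)\,s_i
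\]
of $M(A)$ on $W_{ai}$. By \eqref{cech} with $a=b$, it does not depend on $i$.
Therefore $\nabla s\in E_a$. It follows that
\[
h_{ai}=\nabla s_i/s_i\in R_{ai},\qquad
v(s/s_i)=\nabla s/s_i-h_{ai}\,s/s_i\in R_{ai}.
\]
So $v$ is a derivation of $\OO_V$, and hence of $\OO_{\bar W}$. It is tangent to
$\bar B$ and vanishes along $\bar S$ by Lemma \ref{lef}, so $v\in\Lie G$.
Finally, \eqref{cech} is now an identity between regular cochains on $\bar W$,
and it says that $d\lambda(v)=\bar f^*\zeta$.
\end{proof}

\begin{lem}\label{ruled}
Suppose that $G$ is not an abelian variety. Then $S\neq0$, and $\CC(W)=F(t)$ for
a function field $F$ of dimension $n-1$, with the following properties.
\begin{itemize}
\item[(i)] Viewed as divisors over $(W,B)$, the points $0,\infty$ of $\PP^1_F$
have discrepancy $-1$, and all other closed points have discrepancy $0$.
\item[(ii)] Each component of $S$ is one of the divisors $0,\infty$.
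\end{itemize}
\end{lem}

\begin{proof}
By Theorem \ref{groups}, $G$ contains $G_1=\GG_a$ or $\GG_m$, and $\bar W$ has an
invariant open subset $G_1\times Q$. Let $F=\CC(Q)$ and let $t$ be the
coordinate of $G_1$. Take the crepant pull-back of $B$ to a smooth projective
model on which the map to a compactification of $Q$ is a morphism, and restrict
it to the generic fiber $\PP^1_F$. The result has coefficients at most $1$, and
it has degree $2$ because $K_W+B\equiv0$. Since $\bar B$ is invariant, it is
supported on $\PP^1\setminus G_1$. Hence $G_1=\GG_m$ and (i) holds.
Lemma \ref{places} then shows that $S\ne0$.

Let $Z$ be a component of $\bar S$. The group $\GG_m$ fixes $Z$ pointwise and acts
on its conormal line at a general point with some weight $w\in\mathbb Z$.
Looking at leading terms along $Z$, we see that a semi-invariant rational
function $u$ has weight $w\ord_Zu$. For $u=t$ this gives $w=\pm1$ and
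$\ord_Zt=\pm1$. For $u\in F^*$ it then gives $\ord_Zu=0$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lc}]
Choose $m>0$ such that $L=\OO_X(m(K_X+\Delta))$ is a line bundle in $\Pic^0(X)$.
We show by induction on $\dim W$ that $f^*L$ is torsion on every stratum $W$ of
a saturated model $Y$. Since $f_*\OO_Y=\OO_X$, the case $W=Y$ is the theorem.
There is nothing to prove if $W$ is a point.

\emph{Case 1: $S=0$.} By Lemma \ref{ruled}, $G$ is an abelian variety (possibly
trivial). Proposition \ref{key} applies to every $\zeta$, so
$\lambda(G)\supset\bar f^*\Pic^0(X)$. Write $\bar f^*L=\lambda(\gamma)$ with
$\gamma\in G$. Let $o\colon G\to\bar W$ be the orbit map of a general point $x$.
The stabilizer of $x$ is affine and complete, hence finite. So $o^*\bar M$ is
big by (a).

The orbit lies in the smooth locus of $\bar W\setminus\Supp\bar B$, where
$\bar f^*L$ is the $m$-th power of the canonical bundle. The differentials at
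$x$ of the elements of $G$ therefore trivialize $o^*\bar f^*L$. This means that
$o^*\bar M$ is invariant under translation by $\gamma$. By
Theorem \ref{groups}(iii), $\gamma$ has finite order, and so does
$\bar f^*L=\lambda(\gamma)$.

\emph{Case 2: $S\ne0$.} Now $G$ fixes a point, so it is affine and $\lambda$ is
trivial. Let $T$ be the identity component of the kernel of
$\Pic^0(X)\to\prod_Z\Pic^0(Z)$, where $Z$ runs over the components of $S$. By
induction a power of $L$ lies in $T$. It is thus enough to show that
$\bar f^*\zeta=0$ for every $\zeta\in\Lie T$.

The image of $\zeta$ in $H^1(W,\OO_W)$ is the class of $\bar\alpha$ for a
holomorphic $1$-form $\alpha$, and $\alpha$ pulls back to zero on each $Z$.
Cover $W$ by coordinate balls whose intersections with $S$ are connected or
empty. On each ball $\alpha$ has a primitive $u_k$ that vanishes on $S$. The
locally constant functions $\bar u_k-\bar u_l$ vanish on $S$, so they lift the
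class of $\bar\alpha$ to $H^1(W,\OO_W(-S))$. Proposition \ref{key} now gives
$\bar f^*\zeta=d\lambda(v)=0$.
\end{proof}

\section{Torsion of $B$-pluricanonical representations}\label{sec-rep}

A birational self-map that preserves a pluricanonical form up to a scalar is
$B$-birational in the sense of \cite{F}. We need only that each such scalar has
finite order.

\begin{prop}\label{root}
Let $Z$ be a smooth projective variety, and let $\omega$ be a rational
$m$-canonical form with $\dv\omega=-mB$. Assume that $B$ has simple normal
crossing support and coefficients $b_i<1$. If $g\colon Z\dashrightarrow Z$ is
birational and $g^*\omega=c\,\omega$ with $c\in\CC^*$, then $c$ is a root of unity.
\end{prop}

\begin{proof}
Choose a finitely generated field $k\subset\CC$ over which $Z$, $\omega$,
$g^{\pm1}$, $c$, the components of $B$ and a point of $Z\setminus\Supp B$ are
defined. Suppose that $c$ has infinite order. By \cite[Lemma 4.1]{T}, for any
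element of infinite multiplicative order in a finitely generated field, there is
an embedding into a local field under which that element has absolute value
different from $1$. So let $k\subset k'$ with $k'$ local and $|c|\neq1$. We
normalize $|\cdot|$ to be the modulus of the Haar measure of $k'$.

On the compact $k'$-analytic manifold $Z(k')$, write locally
$\omega=u\,(dx_1\wedge\dots\wedge dx_n)^{\otimes m}$. By the change of variables
formula, the measures $|u|^{1/m}dx_1\cdots dx_n$ glue to a measure
$|\omega|^{1/m}$ (cf.\ \cite[Chapter II]{W}). Its total mass $I$ is positive,
since $Z(k')$ has a point outside $B$. It is finite, since in suitable
coordinates $|u|^{1/m}\le C\prod|x_i|^{-b_i}$ with $b_i<1$. The map $g$ is an
isomorphism between the complements of two proper Zariski closed subsets, and
such subsets have measure zero. Hence
\[
I=\int_{Z(k')}|g^*\omega|^{1/m}=|c|^{1/m}I ,
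\]
a contradiction.
\end{proof}

\section{Semi-log canonical case}\label{sec-slc}

From now on $m$ is a positive even integer.

\begin{defi}
A \emph{form} is a function field over $\CC$ together with a nonzero rational
$m$-canonical form $\omega$ on it. (In dimension zero, $\omega$ is a nonzero
number.) Two forms are \emph{isomorphic} if a $\CC$-isomorphism of the fields
carries one to the other. A \emph{log pole} of $\omega$ is a prime divisor $E$ on
some normal model with $\ord_E\omega=-m$. If $E=\{x=0\}$ generically and
$\omega=u\,(dx/x\wedge dz)^{\otimes m}$, where $dz=dz_1\wedge\dots\wedge dz_{n-1}$,
then the Poincar\'e residue $\Res_E\omega=u|_E\,(dz)^{\otimes m}$ is a form on
$\CC(E)$. A \emph{final residue} of $\omega$ is a form without log poles obtained
from $\omega$ by taking residues zero or more times.
\end{defi}

Let $(X,\Delta)$ be a projective log canonical pair with $X$ irreducible, and
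let $\dv\omega=-m\Delta$. Iterated residues give a form $\omega_W$ with
$\dv\omega_W=-mB_W$ on each stratum $W$ of an snc model. As $m$ is even, the
order of the residues does not matter. The order of $\omega_W$ along a divisor
$E$ over $W$ is $m\,a(E,W,B_W)$. By Lemma \ref{places}, $\omega_W$ is a final
residue of $\omega$ when $W$ is a minimal stratum.

\begin{thm}[{cf.\ \cite[Theorem 10, Proposition 14]{Ko}}]\label{source}
In this situation all final residues of $\omega$ are isomorphic.
\end{thm}

\begin{proof}
We prove the assertion for $\omega_W$, for all strata $W$ of all snc models, by
induction on $\dim W$. We may assume that $\omega_W$ has a log pole. Consider two
sequences of residues, starting with log poles $E$ and $E'$. By
Lemmas \ref{places} and \ref{sat}, we may assume that the model is saturated and
that $E$ and $E'$ are components of $S=S_W$. By induction, for each component $Z$
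of $S$, the form $\omega_Z$ has only one final residue up to isomorphism. We must
show that it is independent of $Z$.

If two components $Z$ and $Z'$ meet, then $\omega_Z$ and $\omega_{Z'}$ have the
same residue along a component of $Z\cap Z'$, so their final residues agree.
This settles the case where $S$ is connected.

Otherwise, take a nonconstant $e\in H^0(S,\OO_S)$ and let
$\xi\in H^1(W,\OO_W(-S))$ be its coboundary. By \eqref{const}, $e$ does not extend
to a section of $\OO_W(A)$. So $\xi$ has nonzero image in $H^1(W,\OO_W(A-S))$, and
Proposition \ref{key} with $\zeta=0$ gives a nonzero $v\in\Lie G$. Thus $G$ is a
nontrivial connected affine group, and Lemma \ref{ruled} applies. Write
\[
\omega_W=u\,(dt/t\wedge dz)^{\otimes m},
\]
where $z_1,\dots,z_{n-1}$ is a transcendence basis of $F$. By
Lemma \ref{ruled}(i), $u$ has neither zeros nor poles on $\PP^1_F$, so $u\in F$.
The residues at $t=0$ and $t=\infty$ are then both $u\,(dz)^{\otimes m}$. By
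Lemma \ref{ruled}(ii), all the $\omega_Z$ are isomorphic.
\end{proof}

Following Koll\'ar's term \emph{source}, we write $\Src(\omega)$ for the
isomorphism class of the final residues. The group $\CC^*$ acts on isomorphism
classes of forms by scaling, and $\Src(c\,\omega)=c\Src(\omega)$.
Proposition \ref{root}, applied to a minimal stratum, shows that
\begin{equation}\label{stab}
c\Src(\omega)=\Src(\omega)\quad\Longrightarrow\quad c\text{ is a root of unity.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{slc}]
We use the notation of Definition \ref{def-slc}. By Theorem \ref{lc}, there is an
even $m>0$ such that $L=\OO_X(m(K_X+\Delta))$ is a line bundle and $\nu^*L$ is
trivial. A trivialization on $X_i$ is a form $\omega_i$ with
$\dv\omega_i=-m\Theta_i$. Rescale the $\omega_i$ so that any two of the classes
$\Src(\omega_i)$ lying in the same $\CC^*$-orbit are equal.

The normalization of the conductor divisor in $\coprod X_i$ has an involution
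$\tau$ over $X$, which exchanges the two preimages of a general double point.
Let $D$ be one of its components. Say $D$ maps to $X_i$ and $\tau(D)$ maps to
$X_j$, where possibly $i=j$ or $\tau(D)=D$. Both $\omega_i|_D$ and
$\tau^*(\omega_j|_{\tau(D)})$ trivialize the pull-back of $L$ to the projective
variety $D$. Hence
\[
\tau^*(\omega_j|_{\tau(D)})=c_D\,\omega_i|_D\qquad\text{for some }c_D\in\CC^*.
\]
At a general double point $X$ is analytically $\{xy=0\}$, and $L$ has a generator
equal to $(dx/x\wedge dz)^{\otimes m}$ on one branch and to
$(-dy/y\wedge dz)^{\otimes m}$ on the other. Its two residues agree, since $m$ is
even. Therefore
\[
\tau^*\Res_{\tau(D)}\omega_j=c_D\Res_D\omega_i .
\]
Taking final residues gives $\Src(\omega_j)=c_D\Src(\omega_i)$. By our choice of
scaling, $\Src(\omega_j)=\Src(\omega_i)$. So $c_D$ is a root of unity by
\eqref{stab}.

Choose $r>0$ with $c_D^r=1$ for all $D$. The sections $\omega_i^{\otimes r}$ agree
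at the general double points, so they define a section of $L^{\otimes r}$ outside
a closed subset of codimension at least two. It extends to $X$ because $X$ is
$S_2$. The extension pulls back to $\omega_i^{\otimes r}$ on $X_i$, so it
vanishes nowhere. Hence $L^{\otimes r}\simeq\OO_X$.
\end{proof}

\section{Applications}

Two further known facts, proved in \cite{Ko} and \cite{G} with the minimal model
program, now follow without it.

\begin{cor}
Let $(X,\Delta)$ be as in Theorem \ref{lc}, with $X$ irreducible, and let
$\dv\omega=-m\Delta$.
\begin{itemize}
\item[(i)] Any two minimal strata $(W,B_W)$ of snc models of $(X,\Delta)$ are
crepant birational.
\item[(ii)] If $g\colon X\dashrightarrow X$ is birational and $g^*\omega=c\,\omega$
with $c\in\CC^*$, then $c$ is a root of unity.
\end{itemize}
\end{cor}

\begin{proof}
The forms $\omega_W$ on minimal strata are isomorphic by Theorem \ref{source},
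and they determine the discrepancies. This gives (i). In (ii) we have
$\Src(\omega)=c\Src(\omega)$, so \eqref{stab} applies.
\end{proof}

\end{document}
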